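\documentclass[leqno,10pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Sect}{\operatorname{Sect}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\ct}{\operatorname{ct}}

\begin{document}

\title[A Myers' type theorem from one test function]{A Myers' type theorem and related oscillation results from one test function}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the compactness theorem of Mastrolia, Rimoldi and Veronelli for complete manifolds whose Ricci curvature may be negative somewhere. The theorem follows, with its exact constants and for all values of the parameters, by inserting one explicit function in the second variation inequality along a ray. The same device yields their first zero and oscillation criteria.
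\end{abstract}

\maketitle

\section{Introduction and main results}

The theorem of S. B. Myers, \cite{Myers}, deduces the compactness of a complete manifold from a positive lower bound on its Ricci curvature. Its proof consists in testing the second variation of a long geodesic with a sine function. Later results replace the pointwise bound with an integral one, and they are usually reached by a longer road, through the zeros of a differential equation. The purpose of this note is to show that, for the theorem of P. Mastrolia, M. Rimoldi and G. Veronelli, \cite{MRV}, Myers' own argument is enough once the sine is suitably replaced.

Throughout, $M$ is a connected complete Riemannian manifold of dimension $m\geq2$ and geodesics have unit speed. A \emph{geodesic from $q$} is a geodesic $\gamma:[0,+\infty)\to M$ with $\gamma(0)=q$, and
\[
K_\gamma(t)=\frac{\Ric(\dot\gamma(t),\dot\gamma(t))}{m-1}.
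\]
According to G. J. Galloway, \cite{Gal}, $M$ is compact if, for every geodesic $\gamma$ from a fixed point, the solution of
\begin{equation}\label{jacobi}
g''+K_\gamma g=0,\qquad g(0)=0,\quad g'(0)=1,
\end{equation}
has a positive zero. In this way oscillation criteria become compactness theorems. A criterion of R. Moore, \cite{Moo}, gives the following extension of the theorem of W. Ambrose, \cite{Amb}, who treated $\lambda=0$.

\begin{theorem}[Ambrose--Moore]
Fix $q\in M$. If every geodesic $\gamma$ from $q$ satisfies $\int_0^\infty t^\lambda K_\gamma\,dt=+\infty$ for some $\lambda\in[0,1)$, then $M$ is compact.
\end{theorem}

For nonnegative curvature, the work of Z. Nehari, \cite{Neh}, replaces divergence with a finite threshold.

\begin{theorem}[Nehari]
Assume $\Ric\geq0$ and fix $q\in M$. If every geodesic $\gamma$ from $q$ satisfies
\[
\int_a^\infty t^\lambda K_\gamma\,dt>\frac{(2-\lambda)^2}{4(1-\lambda)}\,a^{\lambda-1}
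\]
for some $a>0$ and $\lambda\in[0,1)$, then $M$ is compact.
\end{theorem}

The main theorem of \cite{MRV} provides a finite threshold under any constant lower bound on the Ricci tensor. To state all of its cases at once, for $B\geq0$ we set
\[
\sn(t)=\begin{cases}B^{-1}\sinh(Bt)&\text{if }B>0,\\ t&\text{if }B=0,\end{cases}
\qquad
\ct(t)=\frac{\sn'(t)}{\sn(t)}=\begin{cases}B\coth(Bt)&\text{if }B>0,\\ 1/t&\text{if }B=0.\end{cases}
\]
Thus $\sn''=B^2\sn$, $\sn(0)=0$, and $\ct(t)$ decreases to $\ct(+\infty):=B$ as $t\to+\infty$.

\begin{theorem}[Mastrolia--Rimoldi--Veronelli]\label{main}
Assume $\Ric\geq-(m-1)B^2$ with $B\geq0$, and fix $q\in M$. If for every geodesic $\gamma$ from $q$ there are $0<a<b$ and $\lambda\in\mathbb R$, possibly depending on $\gamma$, such that
\begin{equation}\label{hyp}
\int_a^b t^\lambda K_\gamma\,dt>a^\lambda\ct(a)+Bb^\lambda+\frac{\lambda^2}{4}\int_a^b t^{\lambda-2}\,dt,
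\end{equation}
then $M$ is compact.
\end{theorem}

\begin{remark}
This is exactly \cite[Theorem 5]{MRV}. Indeed $\ct(a)=B\frac{e^{2Ba}+1}{e^{2Ba}-1}$ for $B>0$, and the last term of \eqref{hyp} equals
\[
\frac14\log\frac ba\quad\text{if }\lambda=1,\qquad
\frac{\lambda^2}{4(1-\lambda)}\left(a^{\lambda-1}-b^{\lambda-1}\right)\quad\text{if }\lambda\neq1,
\]
which gives the two alternative assumptions made there. For $B=0$ we have $\ct(a)=1/a$, and \eqref{hyp} becomes the pair of limiting conditions in \cite[Remark 6]{MRV}.
\end{remark}

The proof in \cite{MRV} builds on ideas of E. Calabi, \cite{Cal}. It first derives Galloway's criterion from the second variation inequality, by means of a first eigenvalue argument and a continuity theorem of Morse. It then obtains a Riccati comparison lemma from Sturm's theorem. Two blow-up arguments based on this lemma bound $g'/g$ from above and from below, where $g$ solves \eqref{jacobi}, and finally the Riccati equation is integrated against $t^\lambda$. The weighted version in \cite{Rim} follows the same scheme. B. Bianchini, L. Mari and M. Rigoli, \cite{BMR}, give a quicker account of Galloway's criterion and prove further criteria of Calabi type, again through the zeros of \eqref{jacobi}. For $\Ric\geq0$, J. Wan, \cite{Wan}, and R. Li and S. Wang, \cite{LW}, obtain related results by working on a ray with the Riccati inequality for the mean curvature of geodesic spheres.

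Our proof keeps only the starting point of the argument in \cite{MRV}, the second variation inequality, and applies it on a ray. It does not involve \eqref{jacobi}, the Riccati equation or any comparison theorem, and it has no case distinction on $B$ or $\lambda$. It also accounts for the form of \eqref{hyp}: the three terms on the right are the energies of the three pieces of a test function.

The ingredients are classical. The closest precedent is Nehari's paper. As noted in \cite{BMR}, it contains the differential equation form of the case $B=0$, \cite[p.~432]{Neh}, and it also proceeds by inserting piecewise powers in a quadratic integral inequality. Test functions made of several pieces are a standard tool of the variational method in oscillation theory, see for instance \cite{Dos}, and $\sn$ is the function used in the index form proof of the Laplacian comparison theorem. What we add, and have not found in the literature, is the observation that $t^{\lambda/2}$ with a copy of $\sn$ attached at each end gives the whole of Theorem \ref{main} in one step.

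A similar test function applies to the second topic of \cite{MRV}, the equation
\begin{equation}\label{ode}
(vz')'+Wvz=0\qquad\text{on }(0,+\infty).
\end{equation}
We write $\rho(s,t)=\int_s^t d\tau/v(\tau)$, allowing the value $+\infty$. The next estimate is obtained in \cite{MRV} case by case, by Riccati comparison, in the course of the proofs of Theorems 8 and 9 of that paper. Both theorems follow from it at once, see Remark \ref{osc}.

\begin{theorem}\label{zero}
Let $v,W\in L^\infty_{loc}([0,+\infty))$ satisfy $v\geq0$, $1/v\in L^\infty_{loc}((0,+\infty))$ and $Wv^2\geq-B^2$, with $B\geq0$. If a locally Lipschitz weak solution $z$ of \eqref{ode} has no zeros in $(T,+\infty)$ for some $T\geq0$, then
\begin{equation}\label{est}
\int_a^b Wv\,dt\leq\ct\big(\rho(T,a)\big)+\ct\big(\rho(b,+\infty)\big)\qquad\text{whenever }T<a<b.
\end{equation}
\end{theorem}

\section{Compactness results}

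We need only the inequality behind Myers' theorem, whose derivation we recall. Piecewise smooth functions are understood to be continuous.

\begin{lemma}\label{second}
If the geodesic $\gamma:[0,L]\to M$ is minimizing and $u:[0,L]\to\mathbb R$ is piecewise smooth with $u(0)=u(L)=0$, then
\[
Q(u):=\int_0^L\big((u')^2-K_\gamma u^2\big)\,dt\geq0.
\]
\end{lemma}

\begin{proof}
Let $E_1,\dots,E_{m-1}$ be parallel orthonormal fields along $\gamma$, normal to $\dot\gamma$. The curves $t\mapsto\exp_{\gamma(t)}(s\,u(t)E_i(t))$ have the same endpoints as $\gamma$, so their energy is least at $s=0$. By the second variation formula, \cite[Chapter 9, \S2]{dC}, the second derivative of the energy at $s=0$ is a positive multiple of
\[
\int_0^L\big((u')^2-\Sect(\dot\gamma,E_i)\,u^2\big)\,dt.
\]
These $m-1$ numbers are therefore nonnegative, and $Q(u)$ is their average.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
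Assume that $M$ is not compact. By the Hopf--Rinow theorem there are minimizing segments $\gamma_n$ starting at $q$ whose lengths tend to infinity. Along a subsequence their initial vectors converge, and the geodesic $\gamma$ from $q$ with the limiting initial vector is a ray: $d(q,\gamma(t))=\lim d(q,\gamma_n(t))=t$ for all $t\geq0$.

Take $a,b,\lambda$ satisfying \eqref{hyp} for this $\gamma$, and for $L>b$ define
\begin{equation}\label{test}
u(t)=\begin{cases}
a^{\lambda/2}\,\sn(t)/\sn(a)&\text{on }[0,a],\\[2pt]
t^{\lambda/2}&\text{on }[a,b],\\[2pt]
b^{\lambda/2}\,\sn(L-t)/\sn(L-b)&\text{on }[b,L].
\end{cases}
\end{equation}
On the two outer intervals $u''=B^2u$, so the bound $K_\gamma\geq-B^2$ gives
\[
(u')^2-K_\gamma u^2\leq(u')^2+B^2u^2=(uu')'.
\]
The integral of $(uu')'$ is $a^\lambda\ct(a)$ over $[0,a]$ and $b^\lambda\ct(L-b)$ over $[b,L]$. Hence, by Lemma \ref{second},
\begin{equation}\label{key}
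0\leq Q(u)\leq a^\lambda\ct(a)+\int_a^b\Big(\frac{\lambda^2}{4}\,t^{\lambda-2}-t^\lambda K_\gamma\Big)dt+b^\lambda\ct(L-b).
\end{equation}
As $L\to+\infty$ we have $\ct(L-b)\to B$, and \eqref{key} contradicts \eqref{hyp}.
\end{proof}

\begin{remark}
The two complements to Theorem \ref{main} given in \cite{MRV} are retained. First, the hypotheses pass to the universal covering, so $\pi_1(M)$ is finite. Second, \eqref{key} only requires $\gamma$ to be minimizing on $[0,L]$. Fix $L$, and suppose that every geodesic from $q$ satisfies \eqref{hyp} for some $\lambda$ and $0<a<b<L$, with $b^\lambda\ct(L-b)$ in place of $Bb^\lambda$. Then none of these geodesics is minimizing on $[0,L]$, whence $\diam M\leq2L$.
\end{remark}

\begin{remark}
The same test function shows that $>$ may be relaxed to $\geq$ in \eqref{hyp}. Suppose that equality holds on the ray $\gamma$, and let $u_L$ be the function \eqref{test} extended by zero. Then $Q(u_L)\to0$ by \eqref{key}. Since $Q$ is a nonnegative quadratic form, the Cauchy--Schwarz inequality gives
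\[
\int_0^\infty(u_L'\varphi'-K_\gamma u_L\varphi)\,dt\to0\qquad\text{for all }\varphi\in C_c^\infty((0,+\infty)).
\]
Let $u_\infty$ be given by \eqref{test} on $[0,b]$ and by $b^{\lambda/2}e^{-B(t-b)}$ for $t\geq b$. Then $u_L\to u_\infty$ and $u_L'\to u_\infty'$ in $L^\infty_{loc}$. So $u_\infty''=-K_\gamma u_\infty$ weakly, and $u_\infty$ is $C^1$ on $(0,+\infty)$. Matching the one-sided derivatives gives $\lambda=2a\ct(a)>0$ at $a$ and $\lambda=-2bB\leq0$ at $b$, which is impossible.
\end{remark}

\section{Oscillatory behavior}

We now use the test function with $\lambda=0$, measuring lengths by means of $\rho$. The role of Lemma \ref{second} is played by the classical Picone identity.

\begin{proof}[Proof of Theorem \ref{zero}]
By \eqref{ode}, $vz'$ has a locally Lipschitz representative. Thus $y=vz'/z$ is locally Lipschitz on $(T,+\infty)$, with $y'=-Wv-y^2/v$ a.e. Let $T<c<a<b<d$. Every Lipschitz function $u$ on $[c,d]$ satisfies
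\[
v(u')^2-Wvu^2=(yu^2)'+\frac{(vu'-yu)^2}{v}\qquad\text{a.e.},
\]
so the left hand side has nonnegative integral if $u(c)=u(d)=0$. Choose
\[
u(t)=\begin{cases}
\sn(\rho(c,t))/\sn(\rho(c,a))&\text{on }[c,a],\\[2pt]
1&\text{on }[a,b],\\[2pt]
\sn(\rho(t,d))/\sn(\rho(b,d))&\text{on }[b,d].
\end{cases}
\]
On each outer interval $vu'$ is Lipschitz and $(vu')'=B^2u/v$, so that
\[
v(u')^2-Wvu^2\leq v(u')^2+\frac{B^2u^2}{v}=(vuu')'.
\]
Integrating over the three intervals we find
\[
0\leq\ct(\rho(c,a))-\int_a^bWv\,dt+\ct(\rho(b,d)),
\]
and \eqref{est} follows as $c\to T$ and $d\to+\infty$.
\end{proof}

\begin{remark}\label{osc}
If $1/v\notin L^1(0^+)$ and $z$ has no positive zeros, take $T=0$, so that $\rho(T,a)=+\infty$. Then \eqref{est} becomes
\[
\int_a^bWv\,dt\leq B+\ct(\rho(b,+\infty)),
\]
which extends to $a=0$ by continuity. The right hand side is $2B$ if $1/v\notin L^1(+\infty)$. Otherwise it is $2BV/(V-1)$ with $V=e^{2B\rho(b,+\infty)}$, read as $1/\rho(b,+\infty)$ when $B=0$. This is \cite[Theorem 8]{MRV}.

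Next, let $z$ be nonoscillatory, so that \eqref{est} holds for some $T$. If $1/v\in L^1(+\infty)$, fix $a$, multiply \eqref{est} by $\rho(b,+\infty)$ and let $b\to+\infty$. Since $\rho(b,+\infty)\to0$ and $x\ct(x)\to1$ as $x\to0^+$, we get
\[
\limsup_{b\to+\infty}\ \rho(b,+\infty)\int_R^bWv\,dt\leq1\qquad\text{for every }R>0.
\]
If instead $1/v\notin L^1(+\infty)$, then
\[
\sup_{s\leq a<b}\int_a^bWv\,dt\leq\ct(\rho(T,s))+B\longrightarrow2B\qquad\text{as }s\to+\infty.
\]
Together, these two statements are the contrapositive of \cite[Theorem 9]{MRV}.
\end{remark}

\end{document}
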